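\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{convention}{Convention}

\newcommand{\Pset}{\mathcal{P}}
\newcommand{\Dset}{\mathcal{D}}
\newcommand{\Xset}{\mathcal{X}}
\newcommand{\Bset}{\mathcal{B}}
\newcommand{\Hset}{\mathcal{H}}
\newcommand{\Nset}{\mathcal{N}}
\newcommand{\Wset}{\mathcal{W}}
\newcommand{\la}{\lambda}
\newcommand{\km}[1]{\mu_k(#1)}
\newcommand{\qf}[3]{(#1;#2)_{#3}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\comaj}{comaj}

\title{Bounded Differences and the $k$-measure of Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
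\maketitle

\begin{abstract}
Irving refined two identities of Andrews, Chern and Li by counting partitions, and partitions with distinct parts, according to size, $k$-measure and the number of parts in each residue class. We prove both refinements by one short induction, based on the map that adds a constant to the smallest part of a partition. The argument uses no encoding by words and no transformation of $q$-series, and it unwinds to an explicit bijection. We also recover the equidistribution of partitions and words found by Irving, and extend the identities to gap conditions of Schur type.
\end{abstract}

\section{Introduction}

A \emph{partition} is a finite, possibly empty, sequence of integers $\la=(\la_1,\ldots,\la_\ell)$ with $\la_1\geq\cdots\geq\la_\ell\geq 1$. Its entries are its \emph{parts} and their sum $|\la|$ is its \emph{size}. We write $\Pset$ for the set of partitions and $\Dset$ for the set of those with no repeated part. Our subject is a statistic due to Andrews, Bhattacharjee and Dastidar~\cite{ABD}.

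\begin{defn}
For $k\geq 1$, the \emph{$k$-measure} $\km{\la}$ is the greatest number of parts that can be selected from $\la$ so that any two of them differ by at least $k$.
\end{defn}

For instance, $\la=(14,12,9,7,7,3,2)$ has $\mu_2(\la)=5$ and $\mu_3(\la)=3$. Optimal selections are $(14,12,9,7,2)$ and $(12,7,2)$.

It was shown in~\cite{ABD} that the $2$-measure and the side of the Durfee square are equidistributed over partitions of a given size. Andrews, Chern and Li~\cite{ACL} then found, for every $k$, the generating series of $\Pset$ and of $\Dset$ by size, number of parts and $k$-measure. Irving~\cite{Irv} refined their formulas by sorting the parts into residue classes.

To state his theorem, let $\mathbf{c}_d(\la)=(c_1,\ldots,c_d)$, where $c_i$ counts the parts of $\la$ that are congruent to $i$ modulo $d$, and put $\mathbf{y}^{\mathbf{c}_d(\la)}=y_1^{c_1}\cdots y_d^{c_d}$. We use the standard notation $\qf{x}{q}{n}=\prod_{i=0}^{n-1}(1-xq^i)$ for $0\leq n\leq\infty$. All series are formal power series in $q$ and $z$.

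\begin{thm}[{\cite[Theorem 1.9]{Irv}}]
\label{thm:main}
For $k\geq 2$,
\begin{equation}
\label{eq:main1}
\sum_{\la\in\Pset} z^{\km{\la}}q^{|\la|}\mathbf{y}^{\mathbf{c}_{k-1}(\la)}
=\qf{z}{q^{k-1}}{\infty}\sum_{n\geq 0}
\frac{z^n}{\qf{q^{k-1}}{q^{k-1}}{n}\prod_{i=1}^{k-1}\qf{y_iq^i}{q^{k-1}}{n}},
\end{equation}
and for $k\geq 1$,
\begin{equation}
\label{eq:main2}
\sum_{\la\in\Dset} z^{\km{\la}}q^{|\la|}\mathbf{y}^{\mathbf{c}_{k}(\la)}
=\qf{z}{q^{k}}{\infty}\sum_{n\geq 0}
\frac{\prod_{i=1}^{k}\qf{-y_iq^i}{q^{k}}{n}}{\qf{q^{k}}{q^{k}}{n}}\,z^n.
\end{equation}
\end{thm}

(In~\cite{Irv} both identities are stated for $k\geq2$.) Setting every $y_i=y$ gives the formulas of Andrews, Chern and Li. Their proof derives a $q$-difference equation for each of $\Pset$ and $\Dset$, solves it as an infinite product times an alternating series, and converts the solution to the required form by Heine's method. For $k=2$, Fu and Li~\cite{FL} have explained the alternating series by an involution.

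Irving's proof of the full theorem has three stages. He generalizes a correspondence of Burge~\cite{Bur} to obtain encodings of $\Pset$ and of $\Dset$ by words. He then invokes an enumeration of words due to MacMahon~\cite{Mac} and to Clarke and Foata~\cite{CF}. Finally he passes to a limit to isolate the words that occur as codes.

Here we give a direct proof that treats $\Pset$ and $\Dset$ together. The following notation covers both cases.

\begin{convention}
Either $\Xset=\Pset$ and $d=k-1\geq1$, or $\Xset=\Dset$ and $d=k\geq 1$. We set $Q=q^d$ and give $\la$ the \emph{weight} $\wt(\la)=q^{|\la|}\mathbf{y}^{\mathbf{c}_d(\la)}$.
\end{convention}

For $a\geq1$ and $n\geq0$, let $\Xset_a$ consist of the members of $\Xset$ whose parts are all at least $a$, and let $\Bset_n(a)$ consist of those whose parts all lie in the interval $[a,a+dn)$. Both sets contain the empty partition. Write $B_n(a)$ for the total weight of $\Bset_n(a)$. The products over $i$ in Theorem~\ref{thm:main} arise as
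\begin{equation}
\label{eq:B}
B_n(1)=\prod_{i=1}^d\frac{1}{\qf{y_iq^i}{Q}{n}}\quad\text{for }\Pset,
\qquad\qquad
B_n(1)=\prod_{i=1}^d\qf{-y_iq^i}{Q}{n}\quad\text{for }\Dset.
\end{equation}
We shall see that Theorem~\ref{thm:main} is the case $a=1$ of the next statement, summed over $n$.

\begin{thm}
\label{thm:finite}
For all $n\geq0$ and $a\geq1$,
\begin{equation}
\label{eq:finite}
\frac{B_n(a)}{\qf{Q}{Q}{n}}
=\sum_{\substack{\la\in\Xset_a\\ \km{\la}\leq n}}\frac{\wt(\la)}{\qf{Q}{Q}{n-\km{\la}}}.
\end{equation}
\end{thm}

The proof combines two known ideas, and we prove each in the form required. The first is the removal of all parts that exceed the smallest by less than $k$. This is the starting point of~\cite[\S2]{ACL}, and repeating it produces the forward clusters of~\cite{Irv}. The second comes from Breuer and Kronholm~\cite{BK}, who showed bijectively that the nonempty partitions whose largest and smallest parts differ by at most $t\geq 1$ have generating series
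\begin{equation}
\label{eq:BK}
\frac{1}{1-q^t}\left(\frac{1}{\qf{q}{q}{t}}-1\right).
\end{equation}
The rotation used below is a single step of their bijection. Chapman~\cite{Chap} gave another proof of~\eqref{eq:BK}, and analogues for overpartitions and for distinct parts appear in~\cite{CY,Chern}. Our contribution is to connect the two ideas. A cluster followed by an interval of length $d(n-1)$ holds exactly the partitions that can be rotated into an interval of length $dn$, and this gives an induction on $n$.

Section~\ref{sec:proof} contains the whole proof of Theorems~\ref{thm:main} and~\ref{thm:finite}. The later sections are supplements. Section~\ref{sec:bijection} writes the induction as a bijection, Section~\ref{sec:words} deduces Irving's equidistribution of partitions and words, and Section~\ref{sec:schur} applies the same argument to other gap conditions.

\section{Heads, Tails and Rotation}
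\label{sec:proof}

\subsection{Heads and Tails}

Let $\la\in\Xset$ have smallest part $s$. The parts less than $s+k$ form the \emph{head} of $\la$, and the remaining parts form its \emph{tail}. Let $\Hset_s$ be the set of possible heads, that is, the members of $\Xset$ with smallest part $s$ and all parts less than $s+k$. Its total weight $H_s$ is divisible by $q^s$, so the sums over $s$ below converge. We will not need a formula for $H_s$.

\begin{lem}
\label{lem:split}
Splitting $\la$ into its head $\eta$ and tail $\tau$ is a bijection from the members of $\Xset$ with smallest part $s$ to $\Hset_s\times\Xset_{s+k}$. It satisfies $\wt(\la)=\wt(\eta)\wt(\tau)$ and $\km{\la}=1+\km{\tau}$.
\end{lem}

\begin{proof}
Head and tail occupy disjoint intervals, so they may be chosen independently, and their weights multiply. A selection of parts differing pairwise by at least $k$ uses at most one part of the head. Conversely, $s$ can be added to any such selection from the tail.
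\end{proof}

\subsection{Rotation}

\begin{lem}
\label{lem:rotate}
For all $n\geq1$ and $a\geq1$,
\begin{equation}
\label{eq:rec}
B_n(a)=1+(1-Q^n)\sum_{s\geq a}H_s\,B_{n-1}(s+k).
\end{equation}
\end{lem}

\begin{proof}
Put $t=dn$ and let $N$ denote the sum over $s$. By Lemma~\ref{lem:split}, $N$ is the total weight of the set $\Nset$ of nonempty $\la=(\la_1,\ldots,\la_\ell)\in\Xset_a$ with $\la_1<\la_\ell+k+d(n-1)$. Now $k+d(n-1)$ equals $t+1$ for $\Pset$ and $t$ for $\Dset$. So if $\succeq$ stands for $\geq$ in the case of $\Pset$ and for $>$ in the case of $\Dset$, then $\Nset$ is the set of nonempty integer sequences satisfying
\begin{equation}
\label{eq:cyclic}
\la_\ell+t\succeq\la_1\succeq\la_2\succeq\cdots\succeq\la_\ell
\qquad\text{and}\qquad \la_\ell\geq a.
\end{equation}

Define the \emph{rotation} $\rho_t$ on nonempty integer sequences by
$$
\rho_t(\la)=(\la_\ell+t,\la_1,\ldots,\la_{\ell-1}),
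\qquad\text{so that}\qquad
\rho_t^{-1}(\nu)=(\nu_2,\ldots,\nu_\ell,\nu_1-t).
$$
Both maps permute the $\ell$ relations $\succeq$ of~\eqref{eq:cyclic} cyclically. Hence $\rho_t$ is a bijection from $\Nset$ to $\{\nu\in\Nset:\nu_1\geq a+t\}$. It multiplies weights by $q^t=Q^n$, since adding $t$ to a part does not change its residue modulo $d$.

The other members of $\Nset$ have all their parts in $[a,a+t)$. Conversely, every nonempty $\nu\in\Bset_n(a)$ lies in $\Nset$, because $\nu_\ell+t\geq a+t>\nu_1$. Therefore $N=Q^nN+(B_n(a)-1)$, which is~\eqref{eq:rec}.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:finite}}

We prove~\eqref{eq:finite} for all $a$ by induction on $n$. When $n=0$, only the empty partition contributes and both sides are $1$. When $n\geq1$, divide~\eqref{eq:rec} by $\qf{Q}{Q}{n}$ and use the inductive hypothesis:
\begin{align*}
\frac{B_n(a)}{\qf{Q}{Q}{n}}
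&=\frac{1}{\qf{Q}{Q}{n}}+\sum_{s\geq a}H_s\,\frac{B_{n-1}(s+k)}{\qf{Q}{Q}{n-1}}\\
&=\frac{1}{\qf{Q}{Q}{n}}+\sum_{s\geq a}H_s
\sum_{\substack{\tau\in\Xset_{s+k}\\ 1+\km{\tau}\leq n}}
\frac{\wt(\tau)}{\qf{Q}{Q}{n-1-\km{\tau}}}.
\end{align*}
The first term is the contribution of the empty partition to the right side of~\eqref{eq:finite}. By Lemma~\ref{lem:split}, the term indexed by $s$ is the contribution of the partitions with smallest part $s$. This proves Theorem~\ref{thm:finite}.

Now take $a=1$, multiply~\eqref{eq:finite} by $z^n$ and sum over $n\geq0$. This gives
$$
\sum_{n\geq0}\frac{B_n(1)\,z^n}{\qf{Q}{Q}{n}}
=\Bigg(\sum_{\la\in\Xset}z^{\km{\la}}\wt(\la)\Bigg)\Bigg(\sum_{j\geq0}\frac{z^j}{\qf{Q}{Q}{j}}\Bigg).
$$
The last factor equals $1/\qf{z}{Q}{\infty}$ by Euler's identity~\cite[Corollary 2.2]{And}. Substituting~\eqref{eq:B} yields~\eqref{eq:main1} and~\eqref{eq:main2}. \qed

\section{An Explicit Bijection}
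\label{sec:bijection}

The series $1/\qf{Q}{Q}{n}$ enumerates tuples $(r_1,\ldots,r_n)$ of nonnegative integers with weight $Q^{r_1+2r_2+\cdots+nr_n}$. Both sides of~\eqref{eq:finite} therefore count partitions accompanied by such tuples, and the induction matches them as follows.

Start with $(\pi;r_1,\ldots,r_n)$, where $\pi\in\Bset_n(a)$. For $j=n,n-1,\ldots$, and for as long as the current partition is nonempty, perform two steps:
\begin{enumerate}
\item Add $dj$ to a smallest part of the current partition, and do so $r_j$ times in all.
\item Set aside the head of the result and continue with its tail.
\end{enumerate}
If this stops after $m$ rounds, the output is $(\la;r_1,\ldots,r_{n-m})$, where $\la$ is the union of the $m$ heads.

\begin{prop}
The procedure stops after at most $n$ rounds. It is a bijection onto the set of tuples $(\la;r_1,\ldots,r_{n-m})$ with $\la\in\Xset_a$, $m=\km{\la}\leq n$ and all $r_j\geq0$. Moreover
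$$
\mathbf{c}_d(\la)=\mathbf{c}_d(\pi)\qquad\text{and}\qquad|\la|=|\pi|+d\sum_{j=n-m+1}^{n}jr_j.
$$
\end{prop}

\begin{proof}
We induct on $n$. Inputs with $\pi$ empty correspond to outputs with $\la$ empty, which settles $n=0$. Let $n\geq1$. In the proof of Lemma~\ref{lem:rotate}, $\rho_{dn}$ maps $\Nset$ bijectively onto $\Nset\setminus\Bset_n(a)$ and increases size. So each member of $\Nset$ equals $\rho_{dn}^{r}(\pi)$ for a unique $r\geq0$ and a unique nonempty $\pi\in\Bset_n(a)$.

The first round is thus a bijection from pairs $(\pi,r_n)$ with $\pi$ nonempty to $\bigcup_{s\geq a}\Hset_s\times\Bset_{n-1}(s+k)$. The later rounds apply the procedure to the tail, with $(n-1,s+k)$ in place of $(n,a)$. The claims now follow from the inductive hypothesis and Lemma~\ref{lem:split}.
\end{proof}

\begin{exmp}
Take $\Xset=\Pset$, $k=3$, $n=3$ and $a=1$, so that $d=2$. Let $\pi=(6,6,5,3,2,1,1)$ and $(r_1,r_2,r_3)=(3,3,2)$.
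$$
\begin{array}{c|c|c|l|l|l}
j & dj & r_j & \text{before rotating} & \text{after rotating} & \text{head}\\ \hline
3 & 6 & 2 & (6,6,5,3,2,1,1) & (7,7,6,6,5,3,2) & (3,2)\\
2 & 4 & 3 & (7,7,6,6,5) & (10,10,9,7,7) & (9,7,7)\\
1 & 2 & 3 & (10,10) & (14,12) & (14,12)
\end{array}
$$
The output is $\la=(14,12,9,7,7,3,2)$, which has $3$-measure $3$ and size $54=24+2(3+6+6)$. Each of $\pi$ and $\la$ has four odd parts and three even parts.
\end{exmp}

\section{Partitions and Words}
\label{sec:words}

Irving derives Theorem~\ref{thm:main} from bijections between partitions and words. We now show that the existence of such bijections follows in turn from Theorem~\ref{thm:finite}. The argument is by counting, so it does not reproduce his particular maps.

Let $\Wset$ be the set of words on $\{1,\ldots,d+1\}$ whose last letter is $d+1$ and whose next-to-last letter, if any, is smaller. Call $i$ an \emph{ascent} of a word $w$ if $w_i<w_{i+1}$. When $\Xset=\Dset$ we also call $i$ an ascent if $w_i=w_{i+1}\leq d$, which gives the $\beta$-ascents of~\cite{Irv}. Write $\asc(w)$ for the number of ascents, $\comaj(w)$ for their sum, and $a_i(w)$ for the multiplicity of the letter $i$.

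\begin{cor}[{\cite[Theorems 1.7 and 1.8]{Irv}}]
There is a bijection $\la\mapsto w$ from $\Xset$ to $\Wset$ under which
$$
\mathbf{c}_d(\la)=(a_1(w),\ldots,a_d(w)),\qquad
|\la|=d\comaj(w)-\sum_{i=1}^d(d-i)a_i(w),\qquad
\km{\la}=\asc(w).
$$
\end{cor}

\begin{proof}
We use the classical device of inserting bars; see, for example,~\cite{GS}. Pad each $w\in\Wset$ on the right with infinitely many letters $d+1$. This creates no ascents, and identifies $\Wset$ with the sequences that are eventually equal to $d+1$.

Fix $n\geq0$. A \emph{barred word} is such a sequence together with $n$ bars at positions $0\leq b_1\leq\cdots\leq b_n$, including at least one at each ascent. A bar at position $b$ has $b$ letters to its left. Give the barred word the weight
$$
Q^{b_1+\cdots+b_n}\prod_{i=1}^d(y_iq^{i-d})^{a_i(w)}.
$$

A barred word has the form $u_n\,|\,u_{n-1}\,|\cdots|\,u_1\,|\,u_0$. The infinite segment $u_0$ has no ascents, so all its letters equal $d+1$. The segments $u_1,\ldots,u_n$ are arbitrary finite words without ascents, possibly empty. Each is determined by its multiset of letters, which is unrestricted for $\Pset$ and may repeat only $d+1$ for $\Dset$. A letter of $u_j$ precedes exactly $j$ bars. It therefore contributes $Q^j$ if it is $d+1$, and $y_iq^{d(j-1)+i}$ if it is $i\leq d$. By~\eqref{eq:B}, the barred words have total weight $B_n(1)/\qf{Q}{Q}{n}$. In particular, only finitely many have any given weight.

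Let $W_m$ be the sum of $Q^{\comaj(w)}\prod_{i=1}^d(y_iq^{i-d})^{a_i(w)}$ over the words $w\in\Wset$ with $m$ ascents. Once each ascent has received a bar, the other $n-m$ bars may go anywhere. So the total weight is also $\sum_{m=0}^nW_m/\qf{Q}{Q}{n-m}$. If $X_m$ is the total weight of the members of $\Xset$ with $k$-measure $m$, then Theorem~\ref{thm:finite} gives
$$
\sum_{m=0}^n\frac{X_m-W_m}{\qf{Q}{Q}{n-m}}=0\qquad\text{for all }n\geq0.
$$
Hence $X_n=W_n$ for all $n$, by induction. Comparing coefficients shows that the partitions and the words with prescribed values of the three statistics form finite sets of equal size.
\end{proof}

\section{Gap Conditions of Schur Type}
\label{sec:schur}

The two identities of Theorem~\ref{thm:main} are the extreme members of a family with a common proof. Fix $d\geq1$ and $J\subseteq\{1,\ldots,d\}$, and keep $Q=q^d$. Put $\epsilon(s)=1$ if $s$ is congruent modulo $d$ to an element of $J$, and $\epsilon(s)=0$ otherwise.

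\begin{defn}
Let $\Pset^J$ be the set of partitions in which every repeated part $s$ has $\epsilon(s)=1$. Let $\mu_{d,J}(\la)$ be the greatest length of a sequence $s_1<\cdots<s_m$ of parts of $\la$ with $s_{i+1}-s_i\geq d+\epsilon(s_i)$ for all $i<m$.
\end{defn}

These are the gap conditions considered in~\cite[\S5]{Irv}. The choice $d=3$, $J=\{3\}$ gives those of Schur's theorem, and $d=2$, $J=\{2\}$ gives those of the G\"ollnitz--Gordon identities.

\begin{thm}
\label{thm:schur}
For every $d\geq1$ and $J\subseteq\{1,\ldots,d\}$,
$$
\sum_{\la\in\Pset^J}z^{\mu_{d,J}(\la)}q^{|\la|}\mathbf{y}^{\mathbf{c}_d(\la)}
=\qf{z}{Q}{\infty}\sum_{n\geq0}\frac{z^n}{\qf{Q}{Q}{n}}\cdot
\frac{\prod_{i\in\{1,\ldots,d\}\setminus J}\qf{-y_iq^i}{Q}{n}}{\prod_{i\in J}\qf{y_iq^i}{Q}{n}}.
$$
\end{thm}

\begin{proof}
In Section~\ref{sec:proof} take $\Xset=\Pset^J$, replace $\mu_k$ by $\mu_{d,J}$, and replace $s+k$ by $s^+=s+d+\epsilon(s)$. The quotient of products above is then $B_n(1)$.

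The map $s\mapsto s^+$ is weakly increasing. Any two parts $u\leq v$ of a head with smallest part $s$ thus satisfy $v<s^+\leq u^+$, so they cannot both be selected. Every part of the tail is at least $s^+$, so $s$ can be added to any selection from the tail. This gives Lemma~\ref{lem:split}.

For Lemma~\ref{lem:rotate}, let $u\succeq v$ mean $v<u+\epsilon(u)$. This relation holds whenever $u>v$, and it is invariant under translation by $t=dn$. A sequence of positive integers lies in $\Pset^J$ exactly when $\la_1\succeq\cdots\succeq\la_\ell$, and the condition $\la_1<(\la_\ell)^++d(n-1)$ says that $\la_\ell+t\succeq\la_1$. So $\Nset$ is again described by~\eqref{eq:cyclic}, and the rest of Section~\ref{sec:proof} applies unchanged.
\end{proof}

Taking $J=\{1,\ldots,d\}$ returns~\eqref{eq:main1} with $k=d+1$, and taking $J=\emptyset$ returns~\eqref{eq:main2} with $k=d$.

\end{document}
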